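\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathsf T}
\newcommand{\BA}{\mathcal A}
\newcommand{\BC}{\mathcal C}
\newcommand{\BH}{\mathcal H}
\newcommand{\BK}{\mathcal K}
\newcommand{\BL}{\mathcal L}
\newcommand{\BM}{\mathcal M}
\newcommand{\BO}{\mathcal O}
\newcommand{\BP}{\mathcal P}
\newcommand{\BQ}{\mathcal Q}

\title{Geometric optics for nonlinear Schr\"odinger equations\\
with a degenerate defocusing nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that WKB expansions for the semiclassical nonlinear Schr\"odinger equation are valid
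in all Sobolev norms, for complex amplitudes and throughout the lifespan of the limit system,
whenever the nonlinearity $f$ is smooth and nondecreasing and the total variation of
$\log(f'+\delta)$ is locally $\BO(\log(1/\delta))$. Thus $f'$ may vanish at positive densities,
to infinite order, or on intervals. The logarithmic rate is optimal: under any larger rate,
geometric optics can fail instantly, even if $f'>0$ on $(0,+\infty)$. For real analytic $f$,
geometric optics holds for all smooth data if and only if $f'\ge0$.
\end{abstract}

\section{Introduction}

We study the limit $\e\to0$ in the Cauchy problem
\begin{equation}\label{NLS}
i\e\p_t\Psi^\e+\frac{\e^2}{2}\Delta\Psi^\e=f(|\Psi^\e|^2)\Psi^\e,\qquad
\Psi^\e_{|t=0}=a_0^\e\,e^{i\vp_0^\e/\e},\qquad x\in\R^d,\ d\ge1 .
\end{equation}
Throughout, $f\in C^\infty([0,+\infty),\R)$ and $f(0)=0$. Phases are real-valued, amplitudes are
complex-valued, and $H^\infty=\bigcap_sH^s(\R^d)$. As observed by Grenier \cite{Gr}, the function
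$\Psi^\e=a\,e^{i\vp/\e}$ solves the equation in \eqref{NLS} as soon as $U=(a,\vp)$ solves
\begin{equation}\label{G}
\left\{\begin{aligned}
&\p_ta+\nabla\vp\cdot\nabla a+\frac12\,a\,\Delta\vp=\frac{i\e}{2}\Delta a,\\
&\p_t\vp+\frac12|\nabla\vp|^2+f(|a|^2)=0 .
\end{aligned}\right.
\end{equation}
We call \eqref{G} with $\e=0$ the limit system. In that case $(\rho,u)=(|a|^2,\nabla\vp)$ solves
the compressible Euler equations
\begin{equation}\label{Euler}
\p_t\rho+\nabla\cdot(\rho u)=0,\qquad
\p_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\rho\nabla f(\rho)=0,
\end{equation}
with sound speed $\sqrt{\rho f'(\rho)}$. To justify geometric optics is to bound the amplitude and
the phase on a time interval independent of $\e$, and to expand them in powers of $\e$.

This was done by G\'erard \cite{Ge} for analytic data, and by Grenier \cite{Gr} for Sobolev data
when $f'>0$ on $[0,+\infty)$. If $f'$ vanishes, the limit system is only weakly hyperbolic.
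Alazard and Carles \cite{AC} treated $f(\rho)=\rho^\sigma$ for integers $\sigma\ge2$ and $d\le3$,
in a bounded range of Sobolev norms. Chiron and Rousset \cite{CR} reached every dimension and
every Sobolev norm under the assumption
$$(\BA)\qquad\qquad f'>0\ \text{ on }(0,+\infty),\qquad f^{(n)}(0)\ne0\ \text{ for some }n\ge1 .$$

\begin{theo}[\cite{CR}]\label{thCR}
Assume $(\BA)$, and let $(a_0^\e,\vp_0^\e)=(a_0,\vp_0)+\BO(\e)$ in every $H^s$, where
$a_0,\vp_0\in H^\infty$ are both real-valued. The limit system has a unique maximal solution
$(a,\vp)\in C([0,T^*),H^\infty)$. For some $T>0$ independent of $\e$, the solution of \eqref{NLS}
exists on $[0,T]$ and equals $a^\e e^{i\vp^\e/\e}$, with $(a^\e,\vp^\e)=(a,\vp)+\BO(\e)$ in
$L^\infty([0,T],H^s)$ for every $s$.
\end{theo}

They also obtain higher order expansions, on any $[0,T]\subset[0,T^*)$, if the data are expanded
to at least one more order. To our knowledge $(\BA)$ has remained the weakest condition on the
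zeros of $f'$ under which such a result is known; see \cite{Ca} for a recent account.
The proof in \cite{CR} rests on the inequality $|\rho f''(\rho)|\le Cf'(\rho)$ on bounded
intervals, which for $f\not\equiv0$ is equivalent to $(\BA)$.

The natural question is whether the defocusing condition $f'\ge0$ is enough. We show that it is,
up to a restriction on the oscillations of $f'$, and that this restriction cannot be removed.
Our assumption is that, for every $R>0$,
$$(\BH)\qquad\qquad f'\ge0,\qquad
\int_0^R\frac{|f''(\rho)|}{f'(\rho)+\delta}\,d\rho\le C_R\log\frac1\delta
\quad\text{for }0<\delta\le\frac12 .$$

\begin{theo}\label{main}
Assume $(\BH)$, and let $U_0^\e=(a_0^\e,\vp_0^\e)$, $0\le\e\le1$, be bounded in every $H^s$.

{\rm(i)} There is $T_0>0$ such that, for every $\e\in[0,1]$, the system \eqref{G} has a unique
solution $U^\e=(a^\e,\vp^\e)\in C([0,T_0],H^\infty)$ with initial value $U_0^\e$. These solutions
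are bounded in $L^\infty([0,T_0],H^s)$ for every $s$, uniformly in $\e$.

{\rm(ii)} Let $U=(a,\vp)\in C([0,T^*),H^\infty)$ be the maximal solution for $\e=0$. Suppose that,
for some $m\ge0$, $U_0^\e=U_0^0+\sum_{k=1}^m\e^kU_0^{(k)}+\BO(\e^{m+1})$ in every $H^s$.
Then there are $U^{(k)}\in C([0,T^*),H^\infty)$, $1\le k\le m$, with the following property.
For every $T<T^*$ there is $\e_0>0$, equal to $1$ if $T\le T_0$, such that for $0<\e\le\e_0$ the
solutions $U^\e$ and $\Psi^\e=a^\e e^{i\vp^\e/\e}$ exist on $[0,T]$ and satisfy, for every $s$,
\begin{equation}\label{expansion}
\Big\|U^\e-U-\sum_{k=1}^m\e^kU^{(k)}\Big\|_{L^\infty([0,T],H^s)}\le C_{s,T}\,\e^{m+1},\qquad
\big\|\Psi^\e e^{-i\vp/\e}\big\|_{L^\infty([0,T],H^s)}\le C_{s,T}.
\end{equation}
\end{theo}

A bounded interval on which $f'\ge0$ is monotone contributes $\BO(\log(1/\delta))$ to the integral
in $(\BH)$, and a compact interval on which $f'>0$ contributes $\BO(1)$. By compactness, a
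nondecreasing $f$ therefore satisfies $(\BH)$ as soon as $f'$ is monotone on each side of each of
its zeros, near that zero. This is so if the zeros of $f'$ have finite order, so that $(\BA)$
implies $(\BH)$. It is also so for every nondecreasing $f$ which is real analytic or convex.
Examples outside $(\BA)$ are
$$f(\rho)=(\rho-1)^3+1,\qquad f(\rho)=\rho-\sin\rho,\qquad f(\rho)=e^{-1/\rho},$$
as well as nonlinearities with a plateau. No condition is imposed on the way the density meets the
zeros of $f'$, and the solvability of the limit system is part of the conclusion.
Even under $(\BA)$, Theorem \ref{main} improves on Theorem \ref{thCR}: the limit amplitude may be
complex, and every $T<T^*$ is reached already for $m=0$.

To state the converse, let us call $(a_0,\vp_0)\in H^\infty$ \emph{WKB-regular} if there are $T>0$
and a sequence $\e\to0$ along which the solution of \eqref{NLS} with datum $a_0e^{i\vp_0/\e}$
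belongs to $C([0,T],H^\infty)$ and can be written $a^\e e^{i\vp^\e/\e}$, with $(a^\e,\vp^\e)$
bounded in $L^\infty([0,T],H^s)$ for every $s$. Here $(a^\e,\vp^\e)$ is not required to solve
\eqref{G}.

\begin{theo}\label{neg}
For each of the following nonlinearities there are real-valued $a_0,\vp_0\in C_c^\infty(\R^d)$
such that $(a_0,\vp_0)$ is not WKB-regular, and such that the limit system with this datum has no
solution in $C([0,T],H^\infty)$ for any $T>0$.

{\rm(i)} Any $f$ such that $f'$ takes a negative value.

{\rm(ii)} Given any $h:(0,\frac12]\to[1,+\infty)$ with $h(\delta)\to+\infty$ as $\delta\to0$,
a suitable $f$ which satisfies $f'>0$ on $(0,+\infty)$ and, for every $R>0$,
\begin{equation}\label{Hh}
\int_0^R\frac{|f''(\rho)|}{f'(\rho)+\delta}\,d\rho\le C_R\,h(\delta)\log\frac1\delta
\quad\text{for }0<\delta\le\frac12 .
\end{equation}
\end{theo}

Part (i) is a version of the known ill-posedness of elliptic Cauchy problems, see M\'etivier
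\cite{Me1}; we include a short proof. Part (ii) shows that the rate in $(\BH)$ is optimal, and
that the last condition in $(\BA)$ cannot simply be deleted. We do not claim that every single $f$
violating $(\BH)$ admits bad data. For non-oscillating nonlinearities, however, the two theorems
give a complete answer.

\begin{cor}
Suppose that $f'$ is piecewise monotone on bounded intervals, for instance that $f$ is real
analytic on $[0,+\infty)$. Then every $(a_0,\vp_0)\in H^\infty$ is WKB-regular if and only if
$f'\ge0$.
\end{cor}

Let us describe the proof of Theorem \ref{main}. We start from the linearized energy of \cite{CR},
whose time derivative contains the material derivative of $B=f'(|a|^2)$. Without $(\BA)$ this term
is not bounded by the energy. For the equation $v_{tt}=b(t)v_{xx}$, the classical remedy of
Colombini, Jannelli and Spagnolo \cite{CJS} is to replace $b$ by $b+|\xi|^{-2}$, and this is where
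integrals such as the one in $(\BH)$ come from. Here $B$ also depends on $x$ and on the solution,
and the density could a priori cross a zero of $f'$ many times. What prevents this is the sign of
the quadratic term in the identity
$$(\p_t+\nabla\vp\cdot\nabla)(-\Delta\vp)=|\nabla^2\vp|^2+\Delta f(|a|^2)\ge-C\sqrt B ,$$
which is special to potential flows. From this one-sided bound we build an explicit weight for
each dyadic frequency, and obtain a linear estimate which is uniform in $\e\in[0,1]$ and loses a
fixed number of derivatives. Dyadic energies with a loss growing in time are due to Colombini and
Lerner \cite{CL}. The loss is then absorbed by paralinearization, which replaces a Nash--Moser
scheme as in H\"ormander \cite{Ho}.

For the limit system, the closest results that we know are the $C^\infty$ existence theorems of
D'Ancona and Manfrin \cite{DM} and Manfrin \cite{Man} for scalar wave equations such as
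$v_{tt}=v^{2k}\Delta v$; see also \cite{Dr} and the survey in \cite{HS}. Using the equation to limit
the oscillations of its own coefficient is in the spirit of these works. The example in Theorem
\ref{neg} (ii) is a nonlinear counterpart of the linear example of Colombini and Spagnolo \cite{CS}.

Section \ref{seclin} contains the linear estimate. Parts (i) and (ii) of Theorem \ref{main} are
proved in Sections \ref{secex} and \ref{secnl}, and Theorem \ref{neg} in Section \ref{secneg}.
The appendix contains the one-variable lemma through which the integral bound in $(\BH)$ is used.

\section{Linear stability}\label{seclin}

In this section $f$ satisfies $(\BH)$, $\e\in[0,1]$, and $U=(a,\vp)\in C([0,T],H^\infty)$ is an
exact solution of \eqref{G}. We fix an integer $M$ such that
\begin{equation}\label{M}
T\le M,\qquad \sup_{[0,T]}\|U\|_{W^{3,\infty}}\le M .
\end{equation}
Unless otherwise stated, constants depend only on $d$, $f$ and $M$. Sobolev indices are integers.
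We identify $\C$ with $\R^2$, with scalar product $(z,z')=\mathrm{Re}(z\overline{z'})$, and set
$$u=\nabla\vp,\qquad D_t=\p_t+u\cdot\nabla,\qquad B=f'(|a|^2).$$
The linearization of \eqref{G} at $U$ is $\p_t+\BL$, where, for $V=(A,\phi)$ with values in
$\C\times\R$,
$$\BL V=\Big(u\cdot\nabla A+\frac12A\Delta\vp+\nabla a\cdot\nabla\phi+\frac12a\Delta\phi
-\frac{i\e}2\Delta A,\ \ u\cdot\nabla\phi+2B\,(a,A)\Big).$$

Let $(\Pi_j)_{j\ge0}$ be the usual Littlewood--Paley projectors. Their symbols are real and radial,
supported in $|\xi|\le2$ for $j=0$ and in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. We write
$$v_j=\Pi_jv,\qquad\tilde v_j=\sum_{|j'-j|\le3}v_{j'},\qquad S_j=\sum_{j'\le j}\Pi_{j'},\qquad
\T_pv=\sum_{j\ge3}(S_{j-3}p)\,v_j .$$
For a differential operator $P=\sum p_\alpha\p^\alpha$ with matrix coefficients, we set
$\T_P=\sum\T_{p_\alpha}\p^\alpha$. We use the following standard facts from the calculus of Bony
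\cite{Bo}; see \cite[Chapter 2]{BCD} and \cite[Chapters 5 and 6]{Me2}. The operator $\T_p$ has norm
at most $C_s\|p\|_{L^\infty}$ on $H^s$. Moreover, for $n\ge1$ and with constants depending on $s$ and $n$,
\begin{align}
\|(\T_p\T_q-\T_{pq})v\|_{H^{s+n}}&\le C\|p\|_{W^{n+1,\infty}}\|q\|_{W^{n+1,\infty}}\|v\|_{H^s},\label{P1}\\
\|pv-\T_pv\|_{H^n}&\le C\|p\|_{W^{n+1,\infty}}\|v\|_{L^2},\label{P2}\\
|\mathrm{Re}\langle\T_{u\cdot\nabla}v,v\rangle_{H^s}|&\le C\|u\|_{W^{1,\infty}}\|v\|_{H^s}^2,\label{P3}\\
\|\mathcal F(v)-\T_{\mathcal F'(v)}v\|_{H^{s+n}}&\le C(\|v\|_{W^{n+1,\infty}})\,\|v\|_{H^s}.\label{P4}
\end{align}
In \eqref{P4}, $s>0$ and $\mathcal F$ is a smooth function of several real variables with
$\mathcal F(0)=0$.

The goal of this section is the following estimate.

\begin{theo}\label{thlin}
There is an integer $\mu\ge1$, depending only on $d$, $f$ and $M$, such that for $s\ge2$,
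$V\in C^1([0,T],H^\infty)$ and $t\in[0,T]$,
\begin{equation}\label{estlin}
\|V(t)\|_{H^s}^2\le C_s\Big(\|V(0)\|_{H^{s+\mu}}^2+\int_0^t\|\p_tV+\T_\BL V\|_{H^{s+\mu}}^2\,dt'\Big).
\end{equation}
The constant $C_s$ depends only on $d,f,M,s$ and a bound for $\sup_{[0,T]}\|U\|_{W^{\mu+5,\infty}}$.
The same estimate holds with $\BL$ in place of $\T_\BL$, if $C_s$ is allowed to depend on
$\sup_{[0,T]}\|U\|_{W^{s+\mu+3,\infty}}$.
\end{theo}

Its proof relies on the weights provided by the next lemma.

\begin{lem}\label{weights}
For the integers $k\ge0$ such that $2^k\e\le1$, there are Lipschitz functions $\Lambda_k$ and
continuous functions $m_k$ on $[0,T]\times\R^d$, with $\Lambda_0=0$, such that almost everywhere
\begin{gather}
|\Lambda_k-\Lambda_{k'}|\le C|k-k'|,\qquad
|\Lambda_k(t,x)-\Lambda_k(t,y)|\le C\log(1+2^k|x-y|),\label{W1}\\
|\nabla\Lambda_k|\le C2^k,\qquad\sqrt B\,|\nabla\Lambda_k|\le Ck,\label{W2}\\
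1\le m_k\le C2^k,\qquad m_k(t,x)\le C(1+2^k|x-y|)^2\,m_k(t,y),\label{W3}\\
|D_tB|\le Cm_k\,(B+4^{-k}),\qquad D_t\Lambda_k\ge m_k-C(k+1).\label{W4}
\end{gather}
\end{lem}

\subsection{Proof of Lemma \ref{weights}}

The function $\beta(\sigma)=f'(\sigma^2)$ is smooth and nonnegative on $\R$. Glaeser's inequality
\cite{Gl} therefore gives
\begin{equation}\label{glaeser}
|\beta'|\le C\sqrt\beta\quad\text{on }[0,M].
\end{equation}
Since $B=\beta(|a|)$, we have $|\nabla B|\le C\sqrt B$. Hence $\sqrt{B+\delta}$ is Lipschitz in $x$,
uniformly in $\delta\ge0$.

Put $w=-\Delta\vp$. The function $|a|$ is Lipschitz, and its derivatives vanish almost everywhere
on $\{a=0\}$. The first equation of \eqref{G} thus gives, almost everywhere,
\begin{equation}\label{Dta}
D_t|a|=\tfrac12|a|w+\BO(\e),\qquad |D_tB|\le|\beta'(|a|)|\,\big(\tfrac12|aw|+C\e\big).
\end{equation}
The Laplacian of the second equation gives
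\begin{equation}\label{Dtw}
D_tw=|\nabla^2\vp|^2+\nabla\cdot\big(B\nabla|a|^2\big)\ge-C\sqrt B .
\end{equation}

Let $g_l$, $l\ge1$, be the functions of Lemma \ref{split} in the appendix. Fix a smooth
nondecreasing function $\chi$ with $\chi(\theta)=\pm1$ for $\pm\theta\ge1$. We define
$$c_l=(B+4^{-l})^{1/2},\qquad\theta_l=\frac w{c_l},\qquad
\lambda_l=\chi(\theta_l)\int_0^{|a|}g_l(\sigma)\,d\sigma,$$
$$\Lambda_k=\sum_{l=1}^k\lambda_l,\qquad m_k=1+\frac12|aw|\sum_{l=1}^kg_l(|a|).$$
By Lemma \ref{split}, the integral in $\lambda_l$ lies in $[0,C]$, and $g_l(|a|)\le C/c_l$.
Where $|\theta_l|\le1$ we have $|\nabla\theta_l|\le C/c_l$. Therefore
$$|\lambda_l|\le C,\qquad|\nabla\lambda_l|\le C/c_l\le C2^l .$$
This proves \eqref{W2}. It also proves \eqref{W1}, because
$\sum_{l=1}^k\min(1,2^l|x-y|)\le C\log(1+2^k|x-y|)$.

The sum $G=\sum_{l\le k}g_l(|a|)$ satisfies $G\le C2^k$ and $G(x)\le C(1+2^k|x-y|)^2G(y)$.
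Since $|aw|(x)\le|aw|(y)+C|x-y|$, we obtain \eqref{W3}. The function
$\Phi_k=|\beta'|/(\beta+4^{-k})$ satisfies $\e\Phi_k\le C\e2^k\le C$ by \eqref{glaeser}, and
$\Phi_k(|a|)\le C(1+G)$ by Lemma \ref{split}. With \eqref{Dta}, this gives the first part of
\eqref{W4}.

For the second part it suffices to show that, for $1\le l\le k$,
\begin{equation}\label{Dtlambda}
D_t\lambda_l\ge\tfrac12|aw|\,g_l(|a|)-C .
\end{equation}
As $\e\le2^{-l}\le c_l$, we have $\e g_l(|a|)\le C$, so that
$$D_t\lambda_l=\chi'(\theta_l)\,D_t\theta_l\int_0^{|a|}g_l
+\tfrac12\chi(\theta_l)\,|a|\,w\,g_l(|a|)+\BO(1).$$
Where $|\theta_l|\ge1$, the first term vanishes and $\chi(\theta_l)w=|w|$, which gives
\eqref{Dtlambda}. Where $|\theta_l|\le1$, we have $|w|\le c_l$. Then $|w|g_l(|a|)\le C$, and
$|D_tB|\le Cc_l^2$ by \eqref{glaeser} and \eqref{Dta}. By \eqref{Dtw},
$$D_t\theta_l=\frac{D_tw}{c_l}-\theta_l\,\frac{D_tB}{2c_l^2}\ge-C .$$
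Since $\chi'(\theta_l)\int_0^{|a|}g_l$ is bounded and nonnegative, \eqref{Dtlambda} holds in this
case too.\qed

\subsection{A reduced system}

For $V=(A,\phi)$ and $Z=(W,r)$ with values in $\C\times\R$, we define
$$\BQ V=\big(\e A+ia\phi,\ (a,A)\big),\qquad\BC Z=\e r-(a,W),$$
$$\BP Z=\Big(u\cdot\nabla W+\frac12W\Delta\vp-\frac{i\e}2\Delta W+2iBar,\ \
u\cdot\nabla r+r\Delta\vp+\frac12(ia,\Delta W)-\frac12(i\Delta a,W)\Big).$$
The two components of $\BQ V$ are the variation of $\Psi^\e$, multiplied by $\e e^{-i\vp/\e}$, and
half the variation of the density. We have the identities between differential operators
\begin{equation}\label{alg}
(\p_t+\BP)\BQ=\BQ(\p_t+\BL),\qquad\BC\BQ=0,\qquad\BL=u\cdot\nabla+\BL_0+\BL_2\BQ,
\end{equation}
where $\BL_0V=(\frac12A\Delta\vp-\frac12\phi\Delta a,\,0)$ and $\BL_2Z=(-\frac i2\Delta W,\,2Br)$.
The last two are immediate. For the first one, expanding $\Delta(a\phi)$ gives
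$$(\p_t+\BP)\BQ V-\BQ(\p_t+\BL)V=\big(i\phi R,\ (R,A)\big),\qquad
R=D_ta+\frac12a\Delta\vp-\frac{i\e}2\Delta a,$$
and $R=0$ by \eqref{G}.

\begin{lem}\label{reduced}
There is an integer $\nu\ge1$, depending only on $d$, $f$ and $M$, such that for $s\ge0$ and
$Z\in C^1([0,T],H^\infty)$,
$$\|Z(t)\|_{H^s}^2\le C_s\Big(\|Z(0)\|_{H^{s+\nu}}^2+\int_0^t
\|\p_tZ+\T_\BP Z\|_{H^{s+\nu}}^2+\|\T_\BC Z\|_{H^{s+\nu}}^2\,dt'\Big).$$
Here $C_s$ depends only on $d,f,M,s$ and a bound for $\sup_{[0,T]}\|U\|_{W^{\nu+4,\infty}}$.
\end{lem}

\subsection{Proof of Lemma \ref{reduced}}

We use three constants $K,\ell,\Gamma\ge1$, to be chosen in this order in terms of $d$, $f$ and $M$.
Fix $j\ge0$ and put $N=2^j$. Let $k=k(j)$ be the largest integer $k\ge0$ such that
$2^k\max(\ell/N,\e N)\le1$, with $k=0$ if there is none. Then $k\le j$, $2^k\e\le1$,
$|k(j)-k(j')|\le|j-j'|$, and
\begin{equation}\label{kj}
4^{-k}\le4(\ell^2N^{-2}+\e^2N^2);\qquad
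2^k\le N/\ell\ \text{ and }\ \e2^k\le1/N\ \text{ if }k\ge1 .
\end{equation}
We set
$$\omega_j=\exp\big(-K\Lambda_k-\Gamma(j+1)t\big),\qquad\|v\|_j^2=\int\omega_j|v|^2\,dx,\qquad
b_j=(B+\ell^2N^{-2})^{1/2},$$
$$e_j=\frac12|\nabla W_j|^2+\frac12|W_j|^2+2b_j^2r_j^2,\qquad E_j=\int\omega_je_j\,dx .$$

\medskip\noindent\textbf{Weighted Bernstein inequalities.}
The letter $\BK$ denotes any convolution operator with kernel $N^d\kappa(Nx)$, where $\kappa\ge0$ is
bounded, decays faster than any power, and does not depend on $j$, $t$, $\e$. If a positive weight
satisfies $\varpi(x)\le\Upsilon(N|x-y|)\varpi(y)$, Young's inequality gives
\begin{equation}\label{young}
\|\varpi^{1/2}\BK v\|_{L^2}\le\Big(\int\kappa(z)\Upsilon(|z|)^{1/2}dz\Big)\|\varpi^{1/2}v\|_{L^2}.
\end{equation}
By \eqref{W1}, \eqref{kj} and the Lipschitz bound on $b_j$,
\begin{equation}\label{temp}
\omega_j(x)\le\big(1+N|x-y|/\ell\big)^{CK}\omega_j(y),\qquad b_j(x)\le C(1+N|x-y|)\,b_j(y).
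\end{equation}
Thus $\BK$ is bounded for the norms $\|v\|_j$ and $\|b_jv\|_j$, with a bound depending on $K$.
If the spectrum of $v$ lies in $|\xi|\le16N$, then $|\nabla v|\le N\BK|v|$. We also have
$N|W_j|\le\BK(|W_j|+|\nabla W_j|)$. Hence, for such $v$,
\begin{equation}\label{bern}
\|\nabla v\|_j\le C_KN\|v\|_j,\qquad\|b_j\nabla v\|_j\le C_KN\|b_jv\|_j,\qquad
N^2\|W_j\|_j^2\le C_KE_j .
\end{equation}

We also need the last inequality with the weight $\omega_jm_k$, and with a constant independent
of $K$. By \eqref{W3} and \eqref{temp}, the constant in \eqref{young} is then at most
$$C\int\kappa(z)(1+|z|)(1+|z|/\ell)^{CK}dz .$$
As $\ell\to+\infty$, this tends to a limit which does not depend on $K$. So there is $C_0$,
independent of $K$, $\ell$ and $\Gamma$, such that
\begin{equation}\label{bernm}
N^2\int\omega_jm_k|W_j|^2\le C_0\int\omega_jm_ke_j\qquad\text{provided }\ell\ge\ell_0(K).
\end{equation}

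\medskip\noindent\textbf{The energy inequality.}
Define $F_j$, $G_j$, $H_j$ by
\begin{equation}\label{blocks}
D_tW_j-\frac{i\e}2\Delta W_j+2iBar_j=F_j,\qquad D_tr_j+\frac12(ia,\Delta W_j)=G_j,\qquad
\e r_j-(a,W_j)=H_j .
\end{equation}
In $D_te_j$, the two leading coupling terms add up to a divergence:
$$-2\sum_{n=1}^d\big(\p_nW_j,\p_n(iBar_j)\big)-2(\Delta W_j,iBar_j)
=-2\nabla\cdot\big(Br_j(\nabla W_j,ia)\big).$$
Since also $(v,i\Delta v)=\nabla\cdot(v,i\nabla v)$, we find
$D_te_j=\nabla\cdot J_j+2(D_tB)r_j^2+R_j$, with
$$J_j=-2Br_j(\nabla W_j,ia)+\frac\e2\sum_{|\alpha|\le1}(\p^\alpha W_j,i\nabla\p^\alpha W_j),$$
$$|R_j|\le Ce_j+C\ell^2N^{-2}|r_j||\Delta W_j|+Ce_j^{1/2}\big(|F_j|+|\nabla F_j|+b_j|G_j|\big).$$
We multiply by $\omega_j$, integrate by parts, and use the lower bound on $D_t\Lambda_k$ in
\eqref{W4}. For almost every $t$, this gives
\begin{equation}\label{dE}
\begin{split}
\frac{dE_j}{dt}+K\int\omega_jm_ke_j+\Gamma(j+1)E_j\le{}&CK(j+1)E_j\\
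&+\int\omega_j\Big(2|D_tB|r_j^2+K|\nabla\Lambda_k||J_j|+|R_j|\Big).
\end{split}
\end{equation}
By \eqref{W4}, \eqref{kj} and the last equation in \eqref{blocks},
$$|D_tB|r_j^2\le Cm_k(b_j^2+\e^2N^2)r_j^2\le Cm_k\big(e_j+N^2|W_j|^2+N^2H_j^2\big).$$
From \eqref{bernm} and $m_k\le CN$ we deduce that, for $\ell\ge\ell_0(K)$,
$$2\int\omega_j|D_tB|r_j^2\le C_1\int\omega_jm_ke_j+CN^3\|H_j\|_j^2,$$
where $C_1\ge1$ is independent of $K$, $\ell$ and $\Gamma$. We now fix $K=C_1$ and $\ell=\ell_0(K)$,
so that the first term is absorbed by the left-hand side of \eqref{dE}.

By \eqref{W2} and \eqref{kj} we have $\sqrt B|\nabla\Lambda_k|\le Cj$ and
$\e|\nabla\Lambda_k|\le C/N$; recall that $\Lambda_0=0$. Together with \eqref{bern}, this gives
$$K\int\omega_j|\nabla\Lambda_k||J_j|\le C(j+1)E_j,\qquad
\ell^2N^{-2}\int\omega_j|r_j||\Delta W_j|\le CE_j .$$
None of these constants depends on $\Gamma$. Fixing $\Gamma$ large enough, we obtain
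\begin{equation}\label{dE2}
\frac{dE_j}{dt}\le C\Big(\|F_j\|_j^2+\|\nabla F_j\|_j^2+\|b_jG_j\|_j^2+N^3\|H_j\|_j^2\Big).
\end{equation}

\medskip\noindent\textbf{The commutators.}
Let $(F_j^\flat,G_j^\flat)=\p_tZ_j+\Pi_j\BP\tilde Z_j$ and $H_j^\flat=\Pi_j\BC\tilde Z_j$.
Since $\Pi_j\tilde Z_j=Z_j$,
\begin{align*}
F_j-F_j^\flat&=-[\Pi_j,u]\cdot\nabla\tilde W_j-2i[\Pi_j,Ba]\tilde r_j-\tfrac12\Pi_j(\tilde W_j\Delta\vp),\\
G_j-G_j^\flat&=-[\Pi_j,u]\cdot\nabla\tilde r_j-\tfrac12[\Pi_j,(ia,\cdot)]\Delta\tilde W_j
-\Pi_j\big(\tilde r_j\Delta\vp-\tfrac12(i\Delta a,\tilde W_j)\big),\\
H_j-H_j^\flat&=[\Pi_j,(a,\cdot)]\tilde W_j .
\end{align*}
The kernel of $[\Pi_j,p]$ is that of $\Pi_j$ multiplied by $p(y)-p(x)$. For the Lipschitz
coefficients $p=u$ and $p=a$, it follows that
$$N\big|[\Pi_j,p]v\big|+\big|\nabla[\Pi_j,p]v\big|\le\BK|v| .$$
For $p=Ba$ we have $|\nabla p|\le C\sqrt B$, which is at most $C(1+N|x-y|)b_j(y)$ on the segment
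$[x,y]$. In that case the right-hand side can thus be replaced by $\BK(b_j|v|)$. Consequently,
\begin{align*}
|F_j-F_j^\flat|+|\nabla(F_j-F_j^\flat)|&\le\BK\big(|\nabla\tilde W_j|+N|\tilde W_j|+b_j|\tilde r_j|\big),\\
|G_j-G_j^\flat|&\le\BK\big(|\tilde r_j|+N^{-1}|\nabla\tilde r_j|+|\tilde W_j|+N^{-1}|\Delta\tilde W_j|\big),\\
|H_j-H_j^\flat|&\le N^{-1}\BK|\tilde W_j| .
\end{align*}
We have $b_j\le C$. For $|j-j'|\le3$ we also have $b_j\le8b_{j'}$ and, by \eqref{W1},
$\omega_j\le C\omega_{j'}$. By \eqref{young} and \eqref{bern}, the three differences therefore
contribute at most $C\sum_{|j'-j|\le3}E_{j'}$ to \eqref{dE2}.

\medskip\noindent\textbf{Summation.}
Since $|\Lambda_k|\le Cj$ and $T\le M$, there is an integer $\nu\ge3$, depending only on $d,f,M$,
such that $C^{-1}N^{3-\nu}\le\omega_j\le CN^{\nu-3}$. In particular,
\begin{equation}\label{equiv}
C^{-1}N^{-\nu}\|Z_j\|_{L^2}^2\le E_j\le CN^\nu\|Z_j\|_{L^2}^2 .
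\end{equation}
As the spectrum of $F_j^\flat$ lies in $|\xi|\le2N$, \eqref{dE2} becomes
\begin{equation}\label{dE3}
\frac{dE_j}{dt}\le C\sum_{|j'-j|\le3}E_{j'}+CN^\nu\|(F_j^\flat,G_j^\flat,H_j^\flat)\|_{L^2}^2 .
\end{equation}
Finally, we have
$$\Pi_j(p\tilde v_j-\T_pv)=\sum_{|j'-j|\le3}\Pi_j\big((p-S_{j'-3}p)v_{j'}\big),\qquad
\|p-S_{j'-3}p\|_{L^\infty}\le C2^{-(\nu+2)j'}\|p\|_{W^{\nu+2,\infty}} .$$
The operators $\BP$ and $\BC$ have order at most two, and their coefficients involve at most two
derivatives of $U$. Hence
$$\|(F_j^\flat,G_j^\flat,H_j^\flat)\|_{L^2}\le\|\Pi_j(\p_tZ+\T_\BP Z,\T_\BC Z)\|_{L^2}
+C'N^{-\nu}\sum_{|j'-j|\le3}\|Z_{j'}\|_{L^2},$$
where $C'$ depends on $\|U\|_{W^{\nu+4,\infty}}$. Put $\mathcal E=\sum_j2^{(2s+\nu)j}E_j$. By
\eqref{equiv}, $C_s^{-1}\|Z\|_{H^s}^2\le\mathcal E\le C_s\|Z\|_{H^{s+\nu}}^2$, and \eqref{dE3} gives
$$\frac{d\mathcal E}{dt}\le C_s\big(\mathcal E+\|\p_tZ+\T_\BP Z\|_{H^{s+\nu}}^2+\|\T_\BC Z\|_{H^{s+\nu}}^2\big).$$
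Gronwall's lemma concludes the proof.\qed

\subsection{Proof of Theorem \ref{thlin}}

Let $\mu=\nu+2$, $S=\p_tV+\T_\BL V$ and $Z=\T_\BQ V$. Then
$$\p_tZ+\T_\BP Z=\T_\BQ S+\big(\T_{\p_t\BQ}+\T_\BP\T_\BQ-\T_\BQ\T_\BL\big)V,\qquad
\T_\BC Z=\T_\BC\T_\BQ V,$$
where $\p_t\BQ$ is the time derivative of the matrix $\BQ$. We use the rule
$\p\T_p=\T_p\p+\T_{\p p}$, and \eqref{P1} with $n=\mu+2$. They show that each of the products
$\T_\BP\T_\BQ$, $\T_\BQ\T_\BL$, $\T_\BC\T_\BQ$, $\T_{\BL_2}\T_\BQ$ differs from the corresponding
operator $\T_{\BP\BQ}$, $\T_{\BQ\BL}$, $\T_{\BC\BQ}$, $\T_{\BL_2\BQ}$ by an operator from $H^s$ to
$H^{s+\mu}$, whose norm is controlled by $\|U\|_{W^{\mu+5,\infty}}$. The first two identities in
\eqref{alg} now give
$$\|\p_tZ+\T_\BP Z\|_{H^{s+\mu}}+\|\T_\BC Z\|_{H^{s+\mu}}\le C_s\big(\|S\|_{H^{s+\mu}}+\|V\|_{H^s}\big).$$
By Lemma \ref{reduced},
$$\|Z(t)\|_{H^{s+2}}^2\le C_s\Big(\|V(0)\|_{H^{s+\mu}}^2+\int_0^t\|S\|_{H^{s+\mu}}^2+\|V\|_{H^s}^2\,dt'\Big).$$
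The third identity in \eqref{alg} and \eqref{P3} give
$$\frac d{dt}\|V\|_{H^s}^2\le C_s\big(\|V\|_{H^s}^2+\|Z\|_{H^{s+2}}^2+\|S\|_{H^s}^2\big).$$
These two inequalities and Gronwall's lemma yield \eqref{estlin}. For the last assertion, \eqref{P2}
shows that $\|(\BL-\T_\BL)V\|_{H^{s+\mu}}\le C_s\|V\|_{H^2}$, and we apply Gronwall's lemma once
more.\qed

\section{Uniform existence and well-posedness of the limit system}\label{secex}

We prove part (i) of Theorem \ref{main}. The number $\mu$ was fixed in terms of three derivatives
of $U$ only, whereas the remainder in \eqref{P4} gains as many derivatives as we wish. This is why
the following nonlinear estimate closes.

\begin{lem}\label{apriori}
Let $\e\in[0,1]$, and let $U\in C([0,T],H^\infty)$ satisfy \eqref{G} and \eqref{M}. Then, for $s\ge3$,
$$\sup_{[0,T]}\|U\|_{H^s}\le C_s\|U(0)\|_{H^{s+\mu}},$$
where $C_s$ depends only on $d,f,M,s$ and a bound for $\sup_{[0,T]}\|U\|_{W^{\mu+5,\infty}}$.
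\end{lem}

\begin{proof}
The system reads $\p_tU+\mathcal F(v)=0$ with $v=(U,\nabla U,\nabla^2U)$. Here $\mathcal F$ is smooth,
uniformly in $\e$, vanishes at $0$, and satisfies $\T_{\mathcal F'(v)}v=\T_\BL U$. We apply
\eqref{P4} to $v\in H^{s-2}$ with $n=\mu+2$, and get
$$\|\p_tU+\T_\BL U\|_{H^{s+\mu}}\le C_s\|U\|_{H^s}.$$
The result follows from \eqref{estlin} with $V=U$ and Gronwall's lemma.
\end{proof}

\subsection{The case $\e>0$}

For fixed $\e>0$, the semilinear problem \eqref{NLS} has a unique local solution in
$C([0,T],H^\infty)$. Given this solution, the equation
$\p_t\vp+\frac12|\nabla\vp|^2=-f(|\Psi^\e|^2)$ has a unique local $H^\infty$ solution, since its
gradient is a Burgers equation with a given force. Setting $a=\Psi^\e e^{-i\vp/\e}$, we obtain the
unique local solution $U^\e$ of \eqref{G}. Its time of existence is bounded from below in terms of
$\e$ and of one fixed Sobolev norm of the datum. Thus $U^\e$ can be continued as long as its Sobolev
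norms stay bounded.

Choose an integer $M\ge1+\sup_\e\|U_0^\e\|_{W^{3,\infty}}$, and let $\mu$ be given by Theorem
\ref{thlin}. Let $T_\e$ be the supremum of the times $T\le1$ such that $U^\e$ exists on $[0,T]$ and
satisfies $\|U^\e(t)-U_0^\e\|_{W^{\mu+5,\infty}}\le1$ there. By Lemma \ref{apriori}, each $H^s$ norm
of $U^\e$ is bounded on $[0,T_\e)$, uniformly in $\e$. So $U^\e$ extends beyond $T_\e$, and the
equation gives $\|\p_tU^\e\|_{W^{\mu+5,\infty}}\le C$ on $[0,T_\e]$, with $C$ independent of $\e$.
Hence $T_\e\ge T_0:=\min(1,1/C)$.

\subsection{The limit system}

The same argument, with the same $T_0$, applies to the solutions of \eqref{G} with $\e>0$ and the
fixed datum $U_0^0$. They are bounded in every $H^s$, and so are their time derivatives. By Ascoli's
theorem, a subsequence converges locally uniformly as $\e\to0$, with all space derivatives. The
limit solves \eqref{G} with $\e=0$, and is Lipschitz in time with values in every $H^s$.
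Uniqueness is the case $\e=0$ of the next lemma, which completes the proof of part (i).

\begin{lem}\label{diff}
Let $U\in C([0,T],H^\infty)$ solve the limit system, and let $U'\in C([0,T'],H^\infty)$, $T'\le T$,
solve \eqref{G} for some $\e\in[0,1]$. Let $\mu$ be associated with $U$ by Theorem \ref{thlin}.
Then, for $s\ge2+d/2$,
$$\sup_{[0,T']}\|U'-U\|_{H^s}\le C\big(\|U'(0)-U(0)\|_{H^{s+\mu}}+\e\big),$$
where $C$ depends only on $f,s,T,U$ and a bound for $\sup_{[0,T']}\|U'\|_{H^{s+2\mu+4}}$.
\end{lem}

\begin{proof}
Write $U'=(a',\vp')$ and $V=U'-U$, and let $\p_t+\BL$ be the linearization of the limit system at $U$.
Then $\p_tV+\BL V=(\frac{i\e}2\Delta a',0)+R$, where $R$ is a quadratic Taylor remainder. By the
product estimates and interpolation,
$$\|R\|_{H^{s+\mu}}\le C\|V\|_{H^{s+\mu+2}}^2\le C\|V\|_{H^s}\|V\|_{H^{s+2\mu+4}}\le C\|V\|_{H^s}.$$
We conclude with the last assertion of Theorem \ref{thlin} and Gronwall's lemma.
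\end{proof}

\section{Nonlinear stability and WKB expansions}\label{secnl}

We prove part (ii) of Theorem \ref{main}. Fix $T<T^*$ and an integer
$M\ge\max(T,1+\sup_{[0,T]}\|U\|_{W^{3,\infty}})$, and let $\mu$ correspond to $M$. For small $\e$, let
$T_\e>0$ be the supremum of the times $T'\le T$ such that $U^\e$ exists on $[0,T']$ and satisfies
$\|U^\e-U\|_{W^{\mu+5,\infty}}\le1$ there. By Lemma \ref{apriori}, $U^\e$ is bounded in every $H^s$ on
$[0,T_\e)$, uniformly in $\e$, and so it extends beyond $T_\e$. By Lemma \ref{diff},
$$\sup_{[0,T_\e]}\|U^\e-U\|_{H^s}\le C_{s,T}\,\e\qquad\text{for every }s .$$
Taking one $s>\mu+5+d/2$, we see that $T_\e=T$ for $\e\le\e_0(T)$. If $T\le T_0$, part (i) and Lemma
\ref{diff} give the same bound on $[0,T]$ for all $\e\le1$. This is the first estimate in
\eqref{expansion} for $m=0$. The second one follows, because
$\Psi^\e e^{-i\vp/\e}=a^\e e^{i(\vp^\e-\vp)/\e}$.

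We construct the profiles by induction. Put $U^{(0)}=U$ and, for $1\le n\le m$,
$$V_n^\e=\e^{-n}\Big(U^\e-\sum_{k<n}\e^kU^{(k)}\Big).$$
Suppose that $V_n^\e$ is bounded in $L^\infty([0,T],H^s)$ for every $s$, and that the $U^{(k)}$, $k<n$,
solve the equations obtained by cancelling the powers $\e^0,\dots,\e^{n-1}$ in \eqref{G}. We have
just proved this for $n=1$. Taylor's formula gives, in every $H^s$,
$$\p_tV_n^\e+\BL V_n^\e=S^{(n)}+\BO(\e),\qquad V_n^\e(0)=U_0^{(n)}+\BO(\e).$$
Here $\p_t+\BL$ is the linearization of the limit system at $U$, and $S^{(n)}$ depends only on
$U^{(0)},\dots,U^{(n-1)}$. By Theorem \ref{thlin}, $V_n^\e-V_n^{\e'}=\BO(\e+\e')$ in every
$L^\infty([0,T],H^s)$. So $V_n^\e$ has a limit $U^{(n)}$, which solves
$\p_tU^{(n)}+\BL U^{(n)}=S^{(n)}$, and $V_{n+1}^\e=(V_n^\e-U^{(n)})/\e$ is bounded. This closes the
induction. Being defined as limits, the profiles do not depend on $T$. Theorem \ref{main} is
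proved.\qed

\section{Failure of geometric optics}\label{secneg}

In this section we prove Theorem \ref{neg}. We first reduce it to a statement about \eqref{Euler}.

\begin{lem}\label{limit}
Suppose that $(a_0,\vp_0)$ is WKB-regular, or that the limit system with this datum has a local
$H^\infty$ solution. Then, for some $T>0$, \eqref{Euler} has a solution $(\rho,u)$ which belongs to
$L^\infty([0,T],H^s)$ for every $s$, such that $u$ is a gradient and
$(\rho,\rho u)_{|t=0}=(|a_0|^2,|a_0|^2\nabla\vp_0)$. The density $\rho$ is Lipschitz, and $(\rho,u)$
is $C^\infty$ in $(t,x)$ on $\{\rho>0\}$.
\end{lem}

\begin{proof}
Only the first case needs a proof. The functions $\rho^\e=|\Psi^\e|^2$ and
$J^\e=\e\,\mathrm{Im}(\overline{\Psi^\e}\nabla\Psi^\e)$ satisfy $\p_t\rho^\e+\nabla\cdot J^\e=0$ and
$$\p_tJ^\e+\e^2\nabla\cdot\mathrm{Re}(\nabla\overline{\Psi^\e}\otimes\nabla\Psi^\e)
+\rho^\e\nabla f(\rho^\e)=\frac{\e^2}4\nabla\Delta\rho^\e .$$
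In every $H^s$ we have $J^\e=\rho^\e\nabla\vp^\e+\BO(\e)$ and
$\e^2\mathrm{Re}(\nabla\overline{\Psi^\e}\otimes\nabla\Psi^\e)=J^\e\otimes\nabla\vp^\e+\BO(\e)$.
Thus $(\rho^\e,J^\e)$ is bounded in $W^{1,\infty}([0,T],H^s)$. Along a subsequence it converges locally
uniformly to some $(\rho,J)$, while $\nabla\vp^\e$ converges weakly-$*$ to some $u$. In the limit,
$J=\rho u$ and \eqref{Euler} holds. On $\{\rho>0\}$ we have $u=J/\rho$, and the equations give
smoothness in time.
\end{proof}

It remains to find data for which no such $(\rho,u)$ exists.

\subsection{Proof of Theorem \ref{neg} (i)}

Choose $\bar\rho>0$ with $f'(\bar\rho)<0$. We take $\vp_0=0$ and $a_0(0)^2=\bar\rho$. Let $n\ge1$, and
suppose that a solution as in Lemma \ref{limit} exists on $[0,1/n]$, with
$\|(\rho,u)\|_{W^{3,\infty}}\le n$ there. Then there is a half-ball $\{t\ge0,\ |(t,x)|\le r_n\}$, with
$r_n$ independent of $a_0$, on which $\rho$ stays in a fixed compact interval of $(0,+\infty)$ where
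$f'<0$. On this half-ball, $\phi=-\int_0^t(\frac12|u|^2+f(\rho))\,dt'$ satisfies $\nabla\phi=u$ and
$f(\rho)=-\p_t\phi-\frac12|\nabla\phi|^2$. By the continuity equation,
$$\p_t^2\phi+2u\cdot\nabla\p_t\phi+\nabla^2\phi(u,u)-\rho f'(\rho)\Delta\phi=0,\qquad\phi_{|t=0}=0 .$$
This is a uniformly elliptic equation whose coefficients are smooth functions of $\nabla_{t,x}\phi$,
and the $C^3$ norm of $\phi$ is bounded in terms of $n$. The Schauder estimates up to the boundary
\cite[Chapter 6]{GT}, applied repeatedly, bound every derivative of $\phi$ at the origin. In
particular $|\p_{x_1}^n(a_0^2)(0)|\le C_n$, where $C_n$ depends only on $n,d,f,\bar\rho$.

By Borel's lemma there is a real $a_0\in C_c^\infty$ with $a_0(0)^2=\bar\rho$ and
$\p_{x_1}^n(a_0^2)(0)>C_n$ for all $n\ge1$. A solution as in Lemma \ref{limit} would satisfy our
supposition for large $n$, so there is none.\qed

\subsection{A parametric resonance}

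We use an explicit Hill equation, of the kind introduced by Colombini, De Giorgi and Spagnolo
\cite{CDS}. With $\alpha=1/20$, let
$$q(\tau)=1-8\alpha\sin2\tau-16\alpha^2\sin^4\tau,\qquad p(\tau)=e^{\alpha(2\tau-\sin2\tau)}\sin\tau .$$
Then $p''+qp=0$. The function $q$ is $\pi$-periodic, $q(0)=1$ and $\frac12\le q\le2$. On
$\R/2\pi\mathbb Z$ we consider the strictly hyperbolic system
\begin{equation}\label{model}
\p_\tau v=\p_z\psi,\qquad\p_\tau\psi=q(\tau+v)\,\p_zv,\qquad(v,\psi)_{|\tau=0}=(0,\eta\sin z).
\end{equation}

\begin{lem}\label{unstable}
There are $\eta_*\in(0,\frac1{10}]$ and $C_*\ge1$ such that, for $0<\eta\le\frac12$, no smooth solution
of \eqref{model} on $[0,C_*\log(1/\eta)]$ satisfies everywhere
\begin{equation}\label{small}
|\p_zv|+|\p_z^2\psi|\le\eta_* .
\end{equation}
\end{lem}

\begin{proof}
Let $\BM$ be the time $\pi$ map of the linear system $\p_\tau v=\p_z\psi$,
$\p_\tau\psi=q(\tau)\p_zv$, acting on pairs of complex $L^2$ functions of mean zero. The solution
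$(p(\tau)\cos z,p'(\tau)\sin z)$ shows that $(0,\sin z)$ is an eigenvector, with eigenvalue
$-e^{2\pi\alpha}$. On the Fourier mode $k\ne0$, the quantity
$I=q^{1/2}|\hat v|^2+q^{-1/2}|\hat\psi|^2$ satisfies
$$I'=\frac{q'}{2q^{3/2}}\big(q|\hat v|^2-|\hat\psi|^2\big)
=\frac{q'}{2kq^{3/2}}\,\frac d{d\tau}\mathrm{Im}\big(\overline{\hat v}\hat\psi\big).$$
The first expression gives $|I'|\le CI$. The second one, integrated by parts, then gives
$I(\pi)\le(1+C/|k|)I(0)$. So the norm of $\BM$ on the mode $k$ is at most $1+C/|k|$.

It follows that the space is a direct sum $\mathcal X_+\oplus\mathcal X_-$ of closed invariant
subspaces, where $\mathcal X_+$ is the finite-dimensional sum of the generalized eigenspaces for the
eigenvalues of modulus at least $e^{2\pi\alpha}$, and the spectral radius on $\mathcal X_-$ is less
than $e^{2\pi\alpha}$. Hence there are $1<\lambda_-<\lambda_+$ and an equivalent norm
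$|Y|=\max(|Y^+|,|Y^-|)$ such that
$$|\BM Y^+|\ge\lambda_+|Y^+|,\qquad|\BM Y^-|\le\lambda_-|Y^-|\qquad(Y^\pm\in\mathcal X_\pm).$$

Let now $(v,\psi)$ satisfy \eqref{model} and \eqref{small}, and put $Y_n=(v,\psi)(n\pi)$. Both $v$ and
$\psi$ have mean zero, so \eqref{small} implies $|v|,|\psi|\le1$, and $|Y_n|\le C$. Moreover
$|(q(\tau+v)-q(\tau))\p_zv|\le C\eta_*|v|$. By Duhamel's formula and Gronwall's lemma,
$$|Y_{n+1}-\BM Y_n|\le C_2\eta_*|Y_n| .$$
We choose $\eta_*$ so that $2C_2\eta_*\le\lambda_+-\lambda_-$. Since $Y_0\in\mathcal X_+$, we get by
induction $|Y_n^-|\le|Y_n^+|$ and $|Y_n|\ge\lambda_-^n|Y_0|\ge c\,\eta\lambda_-^n$. Together with
$|Y_n|\le C$, this forces $n\le C\log(1/\eta)$.
\end{proof}

\subsection{Proof of Theorem \ref{neg} (ii)}

We arrange for rescaled copies of \eqref{model} to appear inside \eqref{Euler}, at a sequence of
densities tending to zero. Choose a sequence $(L_n)$ such that
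$$L_n\ge16^n,\qquad L_{n+1}\ge2L_n,\qquad h(\delta)\ge n\ \text{ for }\delta\le e^{-L_n/2},$$
and set
$$\rho_n=8^{-n},\quad N_n=e^{L_n},\quad\nu_n=L_n^2,\quad\eta_n=N_n^{-n},\quad\tau_n=C_*nL_n,\quad
\theta_n=\rho_n^4\nu_n^2N_n^{-2}.$$
We only use $n\ge n_0$, where $n_0$ is so large that $\tau_n+2\le\nu_n/4$ for all $n\ge n_0$.

\medskip\noindent\textbf{The nonlinearity.}
Let $I_n=[\rho_n/2,2\rho_n]$. Let $\Theta$ be smooth and nondecreasing on $(0,+\infty)$, equal to
$\theta_n$ on $I_n$, constant to the right of $I_{n_0}$, and given in each gap $[\rho_n/4,\rho_n/2]$ by
a rescaled copy of one fixed smooth step. Let $q_n=1+\zeta_n(q-1)$, where $0\le\zeta_n\le1$ equals
$1$ on $[-1,\tau_n+1]$, is supported in $[-2,\tau_n+2]$, and has derivatives bounded independently of
$n$. Let $\Xi(\rho)=q_n(\nu_n(\rho_n/\rho-1))$ on $I_n$, and $\Xi=1$ elsewhere. This function is
smooth on $(0,+\infty)$, since it equals $1$ near the ends of each $I_n$. We define $f$ by $f(0)=0$ and
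$$f'(\rho)=\rho^{-3}\,\Theta(\rho)\,\Xi(\rho)>0\qquad(\rho>0).$$
On $[\rho_n/4,2\rho_n]$ we have, for $k\ge0$,
$$|f^{(k+1)}|\le C_k\theta_n\rho_n^{-3}(\nu_n/\rho_n)^k\le C_kL_n^{4+3k}e^{-2L_n}.$$
So $f\in C^\infty([0,+\infty))$ and $f'(\rho)\le C\rho$. Also $f'\le Ce^{-L_n}$ on $I_n$.

Since $\Theta'\ge0$, we have $|f''|\le f''+2f'(3/\rho+|\Xi'|/\Xi)$. Moreover
$\int_{I_n}|\Xi'|/\Xi\le CnL_n$. Therefore
$$\int_0^R\frac{|f''|}{f'+\delta}\le\log\Big(1+\frac{f'(R)}\delta\Big)
+6\int_0^R\min\Big(1,\frac{C\rho}\delta\Big)\frac{d\rho}\rho
+C\sum_nnL_n\min\Big(1,\frac{e^{-L_n}}\delta\Big).$$
The first two terms are at most $C_R\log(1/\delta)$. In the sum, the indices with
$L_n\le2\log(1/\delta)$ satisfy $n\le h(\delta)$, and they contribute at most
$4h(\delta)\log(1/\delta)$. The other indices contribute at most $\sum nL_ne^{-L_n/2}<+\infty$.
This proves \eqref{Hh}.

\medskip\noindent\textbf{The data.}
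Choose disjoint balls $B(x_n,2n^{-2})$ contained in a bounded set, and a real function
$\zeta\in C_c^\infty(B(0,2))$ equal to $1$ on the unit ball. With $y_n$ the first coordinate of
$x-x_n$, put
$$a_0=\sum_{n\ge n_0}\rho_n^{1/2}\zeta\big(n^2(x-x_n)\big),\qquad
\vp_0=\sum_{n\ge n_0}\rho_n\,\zeta\big(n^2(x-x_n)\big)\Big(\frac{y_n^2}2-\frac{\eta_n}{N_n^2}\cos(N_ny_n)\Big).$$
Both series converge in every $C^k$, so $a_0,\vp_0\in C_c^\infty$.

\medskip\noindent\textbf{Nonexistence.}
Suppose that $(\rho,u)$ is a solution on $[0,T]$ as in Lemma \ref{limit}. From now on constants may
depend on $(\rho,u)$ but not on $n$, and $n$ is large. Let $(v,\psi)$ be the maximal smooth solution
of \eqref{model} with $\eta=\eta_n$. Let $\tau'\in(0,\tau_n]$ be such that it exists and satisfies
\eqref{small} on $[0,\tau']$. In particular $|v|,|\psi|\le1$ there. We set $\tau=\nu_n\rho_nt$ and
$z=N_ny$. The times $t$ with $\tau\le\tau'$ satisfy
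\begin{equation}\label{short}
t\le\frac{\tau_n}{\nu_n\rho_n}\le C_*n2^{-n}=o(n^{-2}).
\end{equation}
Define $X(t,y)$ by $X(0,y)=y$ and $\p_tX=\rho_n(y+N_n^{-1}\psi(\tau,z))$. By \eqref{model},
$$\p_yX=1+\frac{\tau+v}{\nu_n}\in\Big[\frac12,2\Big],\qquad
\p_t^2X=\frac{\theta_n}{\rho_n^2}\,q(\tau+v)\,\p_y^2X .$$
The density $\tilde\rho=\rho_n/\p_yX$ lies in $I_n$, and
$\tilde\rho^3f'(\tilde\rho)=\theta_nq(\tau+v)$. The second identity thus reads
$\p_t^2X=-\p_y(f(\tilde\rho))/\p_yX$. This says that $X$ is the Lagrangian flow, in the direction
$e_1$ and with origin $x_n$, of a planar solution $(\tilde\rho,\tilde u)$ of \eqref{Euler}. This
solution has the same initial value as $(\rho,u)$ on $B(x_n,n^{-2})$.

Consider the cone $|x-x_n|\le n^{-2}-C_3t$, $0\le\tau\le\tau'$. We choose $C_3$, independent of $n$,
larger than the sum of the fluid speed and the sound speed of each solution on $B(x_n,1)$. Backward
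trajectories of $u$ do not leave the cone, so $\rho>0$ there by the continuity equation. Since $f'>0$
at positive densities, \eqref{Euler} is symmetrizable hyperbolic along both solutions. By local
uniqueness for such systems \cite[Chapter 2]{Maj}, the two solutions coincide in the cone.

By \eqref{short}, the trajectories issued from $x_n+ye_1$, $|y|\le\pi/N_n$, stay in the cone. For
these $y$, which cover a period in $z$, we therefore have $\p_tX=u_1(t,x_n+Xe_1)$. As
$u\in L^\infty([0,T],W^{2,\infty})$, differentiating twice in $y$ gives
$|\p_y^2X|+|\p_t\p_y^2X|\le C$. But $\p_y^2X=N_n\nu_n^{-1}\p_zv$ and
$\p_t\p_y^2X=\rho_nN_n\p_z^2\psi$. Hence, on $[0,\tau']$,
$$|\p_zv|+|\p_z^2\psi|\le C(L_n^2+8^n)e^{-L_n}\le\frac{\eta_*}2 .$$
A smooth solution of \eqref{model} can be continued as long as its $C^1$ norm is bounded
\cite[Chapter 2]{Maj}, and \eqref{small} provides such a bound. By continuity we may thus take
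$\tau'=\tau_n=C_*\log(1/\eta_n)$. This contradicts Lemma \ref{unstable}, and Theorem \ref{neg} is
proved.\qed

\appendix
\section{A lemma about logarithmic derivatives}

Assume $(\BH)$. Let $M\ge1$ be an integer, $I=[0,M]$, $\beta(\sigma)=f'(\sigma^2)$ and
$\Phi_k=|\beta'|/(\beta+4^{-k})$. The sequence $(\Phi_k)$ is nondecreasing. By \eqref{glaeser}, and by
the change of variable $\rho=\sigma^2$ in $(\BH)$,
\begin{equation}\label{Phik}
\Phi_k\le C(\beta+4^{-k})^{-1/2}\le C2^k,\qquad\int_I\Phi_k\le C(k+1).
\end{equation}
The following lemma spreads this mass over $k$ scales, with a bounded amount at each scale. It is
the reason why the weights of neighbouring frequencies are comparable in Section \ref{seclin}.

\begin{lem}\label{split}
There are continuous functions $g_l:I\to[0,+\infty)$, $l\ge1$, and a constant $C$ depending only on
$f$ and $M$, such that for $l\ge1$, $k\ge0$ and $\sigma,\sigma'\in I$:
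\begin{itemize}
\item[\rm(a)] $g_l(\sigma)\le(1+2^l|\sigma-\sigma'|)^2g_l(\sigma')$;
\item[\rm(b)] $g_l\le C(\beta+4^{-l})^{-1/2}$;
\item[\rm(c)] $\Phi_k\le C\big(1+\sum_{l=1}^kg_l\big)$;
\item[\rm(d)] $\int_Ig_l\le C$.
\end{itemize}
\end{lem}

\begin{proof}
Given $l$, put $N=2^l$, $\gamma=\beta+N^{-6}$ and $\Phi=\Phi_{3l}=|\gamma'|/\gamma$. We define
$$g_l^0=N\,\mathbf 1_{\{\Phi\ge N\}}+\frac1l\min(\Phi,N),\qquad
g_l(\sigma)=\sup_{\sigma'\in I}\frac{g_l^0(\sigma')}{(1+N|\sigma-\sigma'|)^2}\ge g_l^0(\sigma).$$
Property (a) follows from the triangle inequality, and it implies continuity.

Let $b=(\beta+N^{-2})^{1/2}$. By \eqref{Phik}, $g_l^0\le2\min(\Phi,N)\le C/b$. The function $b$ is
uniformly Lipschitz and $b\ge1/N$, so $b(\sigma)\le C(1+N|\sigma-\sigma'|)b(\sigma')$. This gives (b).

For (c) we may assume $k\ge2$. At a point where $\Phi_k\le2^{k/2}$, each integer $l\in[k/2,k]$
satisfies $g_l\ge\Phi_k/k$, and there are at least $k/2$ such integers. At a point where
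$\Phi_k>2^{k/2}$, let $l$ be the largest integer $l\le k$ with $2^l\le\Phi_k$. Then
$3l\ge3\lfloor k/2\rfloor\ge k$, so $\Phi_{3l}\ge2^l$. Hence $g_l\ge2^l\ge\Phi_k/C$, by the maximality
of $l$ and \eqref{Phik}.

For (d) we may assume that $l$ is large, since $g_l\le2N$. On an interval $J\subset I$ of length at
most $N^{-1/2}$, let $p$ be the Taylor polynomial of degree $13$ of $\gamma$ at a point of $J$. Then
\begin{equation}\label{taylor}
|\gamma-p|+|\gamma'-p'|\le CN^{-13/2}\le\gamma/2\qquad\text{on }J .
\end{equation}

First cut $I$ into intervals $J$ of length between $\frac12N^{-1/2}$ and $N^{-1/2}$. Suppose that
$\sigma_0\in J$ and $\Phi(\sigma_0)\ge N$. By \eqref{taylor}, $|p'(\sigma_0)|\ge\frac N2p(\sigma_0)>0$.
Since $p'/p=\sum_i(\sigma-z_i)^{-1}$, the point $\sigma_0$ lies within $26/N$ of one of the at most
$13$ complex roots $z_i$ of $p$. Moreover, by equivalence of norms on polynomials of degree at most
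$13$, and scaling,
$$\max_Jp\ge c|J|\,|p'(\sigma_0)|\ge c'N^{1/2}p(\sigma_0).$$
By \eqref{taylor} again, $\int_J\Phi\ge\log(\max_J\gamma/\gamma(\sigma_0))\ge l/4$ for large $l$. As
$\int_I\Phi\le Cl$, only a bounded number of the intervals $J$ contain such a point. Thus
$\{\Phi\ge N\}$ is covered by a bounded number of intervals of length $1/N$.

Now cut $I$ into intervals $J$ of length $1/N$. We claim that
$$\sup_J\min(\Phi,N)\le C\Big(1+N\int_J\Phi\Big).$$
This is clear if $\int_J\Phi\ge1$. Otherwise $\max_J\gamma\le e\min_J\gamma$, and the claim follows
from \eqref{taylor} and the polynomial inequality $\sup_J|p'|\le CN\int_J|p'|$. Summing over this
second partition, we obtain
$$\int_Ig_l\le\frac CN\sum_J\sup_Jg_l^0\le C+\frac Cl\Big(M+\int_I\Phi\Big)\le C,$$
which is (d).
\end{proof}

\end{document}
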